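# Bounded gaps between many primes: the exponent 3.7676

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\liminf(p_{n+m}-p_n)\ll e^{3.7676m}$, together with the corresponding count of prime clusters in almost-prime tuples. The previous exponent was $3.8075$. We also raise the exponent of distribution of the primes to smooth moduli from $\frac12+\frac1{40}$ to $\frac12+\frac7{270}$.

## 1. Results

Let $\mathcal H$ be an admissible set of $k$ integers. Put $Q_{\mathcal H}(n)=\prod_{h\in\mathcal H}(n-h)$, $P(z)=\prod_{p<z}p$ and $H_m=\liminf(p_{n+m}-p_n)$. The Main Theorem of Friedlander and Iwaniec [FI], which refines Zhang's theorem [Z], is the case $m=1$, $k=175561$ of
$$\sum_{\substack{x<n\le2x\\(Q_{\mathcal H}(n),P(x^{1/b}))=1}}\ \sum_{\substack{h_0,\dots,h_m\in\mathcal H\\ \text{distinct}}}\Lambda(n-h_0)\cdots\Lambda(n-h_m)\asymp x(\log x)^{m+1-k}.\tag{1}$$
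Here $b$ is a large constant and $x$ is large.

**Previous results.** Maynard [M], and independently Tao, found $m+1$ primes in admissible tuples for every $m$. The successive exponents $c$ in $H_m\le e^{(c+o(1))m}$ are as follows.

| Source | $c$ |
|---|---|
| Maynard [M] | $4$ |
| Polymath [P2] | $3.822$ |
| Baker–Irving [BI] | $3.815$ |
| Stadlmann [S1] | $3.8075$ |

The last is the best exponent I know of. For $m=1$, the bound $246$ of [P2] was lowered in 2026 preprints to $240$ [S2], $186$ [O] and $182$ [Sh]. For $2\le m\le5$ see [L] and its references.

**Theorem 1.** *There is an absolute constant $C$ such that (1) holds for every $m\ge1$ and every admissible $\mathcal H$ with $k\ge Ce^{3.7676m}$. Moreover*
$$H_m\ll e^{3.7676m}.$$

This improves the known results for all large $m$. It does not improve the numerical records for $H_1,\dots,H_5$.

Write $\Delta(f;q,a)=\sum_{n\equiv a\,(q)}f(n)-\varphi(q)^{-1}\sum_{(n,q)=1}f(n)$. Say that $f$, supported on $(x,2x]$, has *exponent* $\theta_0$ if for every $\theta<\theta_0$ there is $\delta>0$ such that
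$$\sum_{\substack{q\le x^\theta,\ q\mid P(x^\delta)\\(q,a)=1}}|\Delta(f;q,a)|\ll_A x(\log x)^{-A}$$
for every $A$, uniformly in the integer $a$.

**Theorem 2.** *(i) There is a bounded function $\rho\le1_{\mathbb P}$ on $(x,2x]$, supported on integers coprime to $P(x^{1/7})$, with exponent $\frac{101}{190}=0.5315\ldots$ and $\sum\rho(n)\sim\varrho x/\log x$, where $\varrho>0.99863$.*

*(ii) The primes in $(x,2x]$ have exponent $\frac12+\frac7{270}=0.5259\ldots$.*

The corresponding exponents in [S1] are about $0.5253$ and exactly $0.525$.

**Method and credit.** Theorem 1 rests on the bilinear estimate of §§3–4 and a new estimate for three smooth variables in §6. Section 5 is needed only for Theorem 2(ii).

The dispersion argument follows [Z] and [P1]. Removing a factor of the modulus by Cauchy's inequality, and then summing over that factor, comes from [FoI], [P1] and [S1]. Section 6 uses the divisor switching of the asymptotic large sieve [CIS] and Huxley's reflection method. Minorants were brought to this problem in [BI], and the almost-prime refinement goes back to Pintz [Pi].

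The abstract of [Sh] also announces Type II and Type III estimates and a five-prime minorant. I have not compared these in detail with the ones here, and §4 may overlap with its "incidence" estimate. Nothing from [Sh] is used.

## 2. Notation and quoted estimates

Put $\theta=\frac12+\omega$ with $\omega>0$. We treat two cases together:
$$\text{(I)}\quad\omega<\tfrac3{95},\ \gamma=\tfrac{81}{190};\qquad\qquad\text{(II)}\quad\omega<\tfrac7{270},\ \gamma=\tfrac25.$$
In both cases
$$3\gamma+7\omega<\tfrac32,\qquad\gamma<\tfrac37,\qquad\theta<1-\gamma.\tag{2}$$

Choose $\varepsilon$ small in terms of $\omega$, and $\delta$ small in terms of $\varepsilon$. Write $X\lessapprox Y$ for $|X|\ll x^{O(\delta)}Y$, with an absolute constant in the exponent. Write $X\approx Y$ if $X\lessapprox Y\lessapprox X$, and $n\sim N$ for $N\le n<2N$. All lengths and moduli are at most $x^{O(1)}$. Terms containing an undefined modular inverse are omitted. The letter $\Psi$ denotes a fixed nonnegative smooth function, compactly supported in $(0,\infty)$ and equal to $1$ on the range in question.

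A sequence *at scale $N$* is supported on $n\asymp N$ and bounded by $x^{o(1)}$. It is *smooth* if it equals $W(n/N)$, where $W$ has fixed compact support in $(0,\infty)$ and $W^{(j)}\ll_jx^{O(j\delta)}$.

Let $\mathcal Q$ be the set of divisors of $P(x^\delta)$ coprime to $a$. If $q\in\mathcal Q$ and $1\le Y\le q$, then $q$ has a divisor in $(Yx^{-\delta},Y]$. Define
$$G_q(n)=\frac1{\varphi(q)}\sum_{\chi\,(q)}^*\bar\chi(a)\chi(n)=\prod_{p\mid q}\Big(1_{n\equiv a\,(p)}-\frac{1_{p\nmid n}}{p-1}\Big),$$
where the star restricts to primitive characters. Put $\Delta^*(f;q)=\sum_nf(n)G_q(n)$. Call $f$ *good* if, uniformly in $a$,
$$\sum_{q\in\mathcal Q,\ x^{1/3}<q\le x^\theta}|\Delta^*(f;q)|\ll x^{1-\delta/3}.$$

Let $\mathfrak g(\chi)=q^{-1/2}\sum_{n\,(q)}\chi(n)e_q(n)$ and $\mathrm{Kl}(n;q)=q^{-1/2}S(1,n;q)$. Besides classical tools, we quote the following.

**(T1) Weil and Deligne.** For squarefree $q$ we have $|\mathrm{Kl}(n;q)|\le\tau(q)$. For $p\nmid n$, the normalized hyper-Kloosterman sum
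$$\mathrm{Kl}_4(n;p)=\frac{p^{1/2}}{p-1}\sum_{\chi\,(p)}\bar\chi(n)\mathfrak g(\chi)^4$$
has modulus at most $4$.

**(T2) Katz [K, Theorem 8.4.2].** If $\{\alpha_i\}$ and $\{\beta_i\}$ are different multisets of $s$ characters modulo $p$, then
$$\sum_{\psi\,(p)}\prod_{i\le s}\mathfrak g(\psi\alpha_i)\overline{\mathfrak g(\psi\beta_i)}\ll_sp^{1/2}.$$
Indeed, cancelling common characters changes the sum by $O_s(1)$. What remains is $(p-1)p^{-1/2}$ times a normalized hypergeometric sum, which is at most $s$ in modulus.

**(T3) The hybrid large sieve.** For $T\ge1$,
$$\sum_{f\le F}\sum_{\chi\,(fc)}^*\int_{-T}^T\Big|\sum_{n\le N}a_n\chi(n)n^{it}\Big|^2dt\ll(F^2cT+N)\sum|a_n|^2.$$
The same holds without the integral, with $t=0$ and $T=1$. This is Gallagher's inequality [G], with the same proof, because distinct fractions with these denominators are $(F^2c)^{-1}$-spaced.

**(T4) Polymath [P1, Proposition 8.4].** Let $q\mid P(x^\delta)$ and $(A\lambda,q)=1$. For integers $C,c_1,c_2$ and real $n_0,d_0$,
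$$\sum_{n,d}\Psi\Big(\frac{n-n_0}N\Big)\Psi\Big(\frac{d-d_0}D\Big)e_q\Big(A\,\overline{(n+Cd+c_1)(n+(C+\lambda)d+c_2)}\Big)$$
is $\lessapprox(Nq^{-1/2}+q^{1/2})(1+D^{1/2}q^{1/6}+Dq^{-1/2})$.

## 3. Bilinear forms: dispersion

**Proposition 3.** *If $\alpha,\beta$ are at scales $M,N\gg x^\gamma$ with $MN\asymp x$, then $\alpha*\beta$ is good.*

Assume $N\le M$. In this section we reduce the proposition to the bound
$$\mathcal E:=\sum_{r\sim R}\sum_{k\sim K}\xi(r,k)\sum_{0<|h|\le H}\eta(h,k)\sum_{n\asymp N}b(r,n)\,e_{rk}\big(ah\overline{(n+Br)}\big)\lessapprox RKNx^{-\varepsilon/4}.\tag{3}$$
Here $B$ is any integer, the coefficients are bounded by $1$, $\xi$ is supported on $rk\in\mathcal Q$, and
$$R\approx Nx^{-\varepsilon},\qquad RK\approx MH,\qquad1\le H\lessapprox x^{2\omega+\varepsilon}.\tag{4}$$

**Factoring the moduli.** Choose $w\mid q$ with $x^\delta<w\le x^{2\delta}$, and expand
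$$G_q(n)=G_w(n)\sum_{q'q''=q/w}\frac{\mu(q'')}{\varphi(q'')}1_{(n,q'')=1}1_{n\equiv a\,(q')}.$$
At the cost of a logarithm, fix $q''$ and absorb the coprimality condition into $\alpha$ and $\beta$. Write $q'=rs$, where $r$ is the largest divisor not exceeding $Nx^{-\varepsilon}$. Localize to $r\sim R$, $s\sim S$. Then $RS\le x^\theta$, and either $S=1$ or $R\approx Nx^{-\varepsilon}$.

Put $K_{s,w}(n)=1_{n\equiv a\,(s)}G_w(n)$. Split the range of $n$ into intervals $I$ of length $Rx^\delta$. By Cauchy's inequality in $r,I,m$, the square of the sum to be bounded is $\ll x^{1-\delta+o(1)}\mathcal D$, where
$$\mathcal D=\sum_{r,I,m}\Psi\Big(\frac mM\Big)\Big|\sum_{s,w}\xi(r,s,w)\sum_{n\in I}\beta(n)1_{mn\equiv a\,(r)}K_{s,w}(mn)\Big|^2.$$
The coefficient $\xi$ is bounded and supported on $rsw\in\mathcal Q$. It suffices to show $\mathcal D\ll x^{1+o(1)}$. On opening the square, the two values of $n$ satisfy $n'=n+\ell r$ with $|\ell|\le x^\delta$.

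**The terms $\ell=0$.** Expanding $G_w$ gives
$$\sum_{s,w}|\xi(r,s,w)K_{s,w}(y)|\ll x^{o(1)}\sum_{s_1\le2Sx^{2\delta},\ (s_1,r)=1}1_{y\equiv a\,(s_1)}.$$
Since $RS^2x^{4\delta}\le x$, summing over $y=mn$ bounds these terms by $x^{1+o(1)}\sum_{r,s_1,s_2}(r[s_1,s_2])^{-1}\ll x^{1+o(1)}$.

**The zero frequency.** For $\ell\ne0$ we apply Poisson summation to the periodic function
$$F(m)=1_{mn\equiv a\,(r)}K_{s,w}(mn)K_{s',w'}(mn').$$
Its mean factors over primes. The mean vanishes unless $w\mid s'w'$, since $m\mapsto G_p(mn)$ has mean zero. Each local mean is $O(1/p)$. It is $O(1/p^2)$ if $p\mid(sw,s'w')$ and $p\nmid\ell$, because $mn\equiv mn'\equiv a\pmod p$ is then impossible. So the mean is
$$\ll x^{o(1)}\frac{(\ell,sw)}{r\,sw\,s'w'}1_{w\mid s'w'}.$$
The sum over $\ell$ gives $x^{\delta+o(1)}$, and the sum over $w\mid s'w'$ gives $x^{-\delta+o(1)}$. The total is $\ll x^{1+o(1)}$.

**The other frequencies.** The function $F$ vanishes unless $(s,s')\mid\ell$. Put $t=[w,w',(s,s')]\le x^{5\delta}$, $s_1=s/(s,t)$ and $s_2=s'/(s',t)$. Then $t,r,s_1,s_2$ are pairwise coprime.

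Fix $\ell,w,w',t,(s,t),(s',t)$, the class of $r$ modulo $t$, and the class $m_0$ of $m$ modulo $t$. There are $\lessapprox1$ choices. Apart from a bounded factor depending only on $r$ and $n$, the function $F$ now detects
$$mn\equiv a\pmod{rs_1},\qquad m(n+\ell r)\equiv a\pmod{s_2}.$$

Choose a random integer $B$ that is congruent to $0$ or $\ell$ modulo each $p<x^\delta$, according to independent fair coins. For $k\in\mathcal Q$, the coins select each splitting $k=s_1s_2$ with probability $1/\tau(k)$. So, at the cost of a weight $\tau(k)$, we may fix $B$ and write the two congruences as $m(n+Br)\equiv a\pmod{rk}$.

The nonzero frequencies then give
$$\frac M{trk}\sum_{h\ne0}\widehat\Psi\Big(\frac{hM}{trk}\Big)e_t(hm_0\overline{rk})\,e_{rk}\big(ah\overline{t(n+Br)}\big).$$
For $k\sim K\ll S^2$ we may truncate at $H=x^\delta tRK/M$. If $H<1$, as happens when $S=1$, the sum is negligible. Otherwise (4) holds. Now use
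$$\frac Mq\widehat\Psi\Big(\frac{hM}q\Big)=\int\Psi\Big(\frac{qy}M\Big)e(-hy)\,dy\tag{5}$$
with $q=trk$, fix $y\asymp M/(tRK)$, and replace $a\bar t$ by $a$. The contribution to $\mathcal D$ is $\lessapprox M(RK)^{-1}\sup|\mathcal E|$. By (3) this is $O(x)$, as required.

## 4. Proof of (3) when $N\ge x^{3/10+4\omega+6\varepsilon}$

This range contains all of case (I), and the part $N\ge x^{0.41}$ of case (II).

**Lemma 4.** *For $p\nmid A$, the matrix*
$$F(w,w')=1_{w\ne w'}\,\mathrm{Kl}\Big(\frac{Aw}{(w-w')^2};p\Big)\mathrm{Kl}\Big(\frac{Aw'}{(w-w')^2};p\Big),\qquad w,w'\in\mathbb F_p,$$
*has operator norm $O(p^{1/2})$.*

*Proof.* The row and column indexed by $0$ have norm $O(p^{1/2})$. For distinct nonzero $w,w'$ put
$$J(\chi)=\sum_{t\ne0}\chi(t)\mathrm{Kl}(wt;p)\mathrm{Kl}(w't;p).$$
Then $J(\chi_0)=-1-1/p$. For $\chi\ne\chi_0$, open the Kloosterman sums with variables $u$ and $-us$, and sum over $t$ and then $u$. This gives
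$$J(\chi)=\mathfrak g(\chi)^2\sum_{s\ne0,1,w'/w}\bar\chi(\phi(s)),\qquad\phi(s)=\frac{(1-s)(ws-w')}s.$$
The map $s\mapsto(ws-w')/(w(s-1))$ permutes the range of summation and sends $\phi$ to $(w-w')^2/\phi$. Hence
$$\chi\big((w-w')^2\big)J(\chi)=\mathfrak g(\chi)^4J(\bar\chi).$$
Multiplicative Fourier inversion yields
$$F(w,w')=p^{-1/2}\sum_{t\ne0}\mathrm{Kl}_4(At;p)\mathrm{Kl}(wt;p)\mathrm{Kl}(w't;p)+O(1/p).$$
The matrix $(\mathrm{Kl}(wt;p))_{w,t\ne0}$ has singular values $p^{1/2}|\mathfrak g(\chi)|^2\le p^{1/2}$. By (T1), the main term defines a matrix of norm at most $4p^{1/2}$. Deleting its diagonal at most doubles the norm, and the error term has norm $O(1)$. ∎

**Lemma 5.** *Let $1\le D\le R$, and let $b(w)\ll x^{o(1)}$ be supported on $0<|w|\le W$. For fixed $f$,*
$$\frac1R\sum_{\substack{r\sim R\\rf\in\mathcal Q}}\Big|\sum_wb(w)\mathrm{Kl}(aw;rf)\Big|\lessapprox(DW)^{1/2}+\frac{W(Rf)^{1/4}}{D^{3/4}}+\frac{WD^{1/4}}{(Rf)^{1/4}}.$$

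*Proof.* Write $r=dr_1$ with $d\sim D_1\approx D$. Fix $r_1$ and put $c=r_1f\approx Rf/D$. We have
$$\mathrm{Kl}(aw;dc)=\mathrm{Kl}(aw\bar c^2;d)\,\mathrm{Kl}(aw\bar d^2;c).$$
The first factor depends only on $w$ modulo $d$. By Cauchy's inequality the sum over $d$ is $\lessapprox DT^{1/2}$, where
$$T=\sum_{\substack{d\sim D_1\\(d,c)=1}}\ \sum_{w\equiv w'\,(d)}b(w)\overline{b(w')}\,\mathrm{Kl}(aw\bar d^2;c)\mathrm{Kl}(aw'\bar d^2;c).$$

The terms $w=w'$ contribute $\lessapprox DW$. In the others $w-w'=\lambda d$ with $0<|\lambda|\le2W/D_1$. Fix $\lambda$, and write $w=\nu+\lambda i$, $w'=\nu+\lambda j$ with $0\le\nu<|\lambda|$. Then $d=i-j$. The condition $i-j\sim D_1$ is removed by Fourier inversion at the cost of a logarithm.

The remaining kernel in $(i,j)$ has period $c$ and is a tensor product over $p\mid c$. The factor at $p$ has norm $O(p^{1/2})$ if $p\nmid\lambda$, by Lemma 4, and $O(p)$ otherwise. The indices lie in an interval of length $O(W/|\lambda|)$. Summing over $\nu$ and $\lambda$,
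$$T\lessapprox DW+W\sum_\lambda c^{1/2}(\lambda,c)^{1/2}\Big(1+\frac W{|\lambda|c}\Big)\lessapprox DW+\frac{W^2c^{1/2}}D+\frac{W^2}{c^{1/2}}.\qquad∎$$

**Lemma 6.** *Put $D=x^{3/10}$. Suppose $R\ge D$, $Rf\le x^{7/10}$, $Y\le x^{1/5}$ and $YD\le Nx^{-2\varepsilon}$. If $|c(y)|\le1$, then*
$$\sum_{\substack{r\sim R\\rf\in\mathcal Q}}\Big|\sum_{0<|y|\le Y}c(y)\sum_n\Psi\Big(\frac nN\Big)e_{rf}\big(ay\overline{(n+Br)}\big)\Big|\lessapprox RNx^{-\varepsilon}.$$

*Proof.* With $q=rf$, the sum over $n$ equals
$$\frac Nq\sum_z\widehat\Psi\Big(\frac{zN}q\Big)e_f(-zB)S(ay,z;q).$$
The term $z=0$ is a Ramanujan sum and contributes $\lessapprox NY$ in all, which is acceptable. Truncate the rest at $|z|\le x^\delta Rf/N$ and separate $z$ from $r$ by (5). Then use Selberg's identity
$$S(ay,z;q)=q^{1/2}\sum_{g\mid(y,z,q)}g^{1/2}\,\mathrm{Kl}(ayz/g^2;q/g).$$

Put $W=x^\delta YRf/N$. For each $g\le Y$, apply Lemma 5 to the variable $w=yz/g^2$, with $(W,Rf,D)$ replaced by $(W/g^2,Rf/g,D/g)$. Each term of the bound gains at least $g^{-3/2}$, so the sum over $g$ costs a logarithm. After division by $RN$ we obtain
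$$\lessapprox\Big(\frac{YD}N\Big)^{1/2}+\frac{YD}N\Big(\frac{(Rf)^{3/4}}{D^{7/4}}+\frac{(Rf)^{1/4}}{D^{3/4}}\Big)\ll x^{-\varepsilon}.\qquad∎$$

We now prove (3). By (4), $Hx^\varepsilon\lessapprox K$. So we may factor $k=uv$ with $v\sim V\approx Hx^{\varepsilon/2}$ and $u\sim U\asymp K/V$. Apply Cauchy's inequality in $r,n,u$, insert $\Psi(n/N)$, and open the square. The phases become $e_{rf}(ay\overline{(n+Br)})$, where
$$f=u[v,v'],\qquad y=\frac{hv'-h'v}{(v,v')}.\tag{6}$$

There are $\lessapprox HV$ quadruples $(h,h',v,v')$ with $y=0$. For given $v,v'$, each $y$ arises from $O((v,v'))$ pairs $(h,h')$. Also $|y|\le x^{4\omega+3\varepsilon}$ and $Rf\le Mx^{4\omega+3\varepsilon}$, so Lemma 6 applies. Therefore
$$|\mathcal E|^2\lessapprox(RNU)^2(HV+V^2x^{-\varepsilon})\lessapprox(RKN)^2x^{-\varepsilon/2}.$$

## 5. Proof of (3) in case (II) when $x^{2/5}\ll N\le x^{0.41}$

We perform the two Cauchy steps of [P1, §8] in the opposite order. This lengthens the variable $d$ from $N/H^2\cdot H^{-2}$ to $N/H^2$ without enlarging the final modulus.

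Write $r=dr_1$ with $d\sim D\approx Nx^{-2\varepsilon}H^{-2}$, and put $X=n+Br$. The part of the phase modulo $d$ depends on $n$ only through its class modulo $d$. Apply Cauchy's inequality in $r_1,d,k,h$ and this class. The resulting kernel is
$$e_{r_1k}\big(ah\lambda\overline{XX'}\big),\qquad X'=X+\lambda d.$$
On each class modulo $d$ it equals $\phi(X)\overline{\phi(X')}$, where $\phi(X)=e_{r_1k}\big(ah\frac{X_0-X}d\overline{XX_0}\big)$ and $X_0$ is any member of the class coprime to $r_1k$. This holds even if $(d,k)>1$. By positivity we may therefore sum over all $k\sim K$ with $r_1k\in\mathcal Q$.

Separating $\lambda=0$ gives $|\mathcal E|^2\lessapprox(RKN)^2x^{-2\varepsilon}+RKHD\,T$, where
$$T=\sum_{r_1,d,n}\ \sum_{0<|\lambda|\ll N/D}\Big|\sum_{k,h}e_{r_1k}\big(ah\lambda\overline{XX'}\big)\Big|.$$

By (4), $x^{0.18}H\lessapprox K$. So we may factor $k=uv$ with $v\sim V\approx H^3x^\varepsilon$ and $u\sim U$. Apply Cauchy's inequality in $r_1,d,n,\lambda,u$, and extend $n$ and $d$ to smooth sums over all integers. With $y$ as in (6), we meet
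$$\mathcal S=\frac1{ND}\sum_{n,d}\Psi\Big(\frac nN\Big)\Psi\Big(\frac dD\Big)e_q\big(ay\lambda\overline{XX'}\big),\qquad q=r_1u[v,v'].$$
Here $x^{0.18}H^3\lessapprox q\lessapprox x^{1+3\varepsilon}H^6N^{-2}$.

For $y\ne0$ put $g=(y\lambda,q)$. We claim that $\mathcal S\lessapprox gH^{-4}x^{-\varepsilon}$. This is trivial if $g>D$. Otherwise split $n$ and $d$ into classes modulo $g$, and apply (T4) with modulus $q/g$. This gives
$$\mathcal S\lessapprox g\Big(\frac{q^{2/3}}{ND^{1/2}}+\frac1N+\frac1{q^{1/3}D^{1/2}}+\frac1q\Big).$$
After multiplication by $H^4$, the last three terms in the bracket are $O(x^{-1/25})$. The first becomes
$$\ll x^{2/3+O(\varepsilon)}H^9N^{-17/6}\ll x^{18\omega-7/15+O(\varepsilon)}.$$
Since $\omega<7/270$, the claim follows.

Finally,
$$g\le(\lambda,q)(y,r_1)(y,u)(h,v)(h',v')(v,v').$$
Summing successively over $\lambda$, then $r_1,u$, then $h,h'$, then $v,v'$, we see that $g$ has average $x^{o(1)}$. Hence
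$$T^2\lessapprox(RN^2U/D)^2(HV+V^2H^{-2}x^{-\varepsilon}).$$
Thus $T\lessapprox RKN^2x^{-\varepsilon/2}/(DH)$. This proves (3) and completes Proposition 3. ∎

## 6. Three smooth variables

**Proposition 7.** *Let $\alpha$ be at scale $M$, and let $\beta_i$ be smooth at scales $N_i$.*

*(A) If $MN_1N_2N_3\asymp x$ and $(N_1N_2N_3)^2\gg x^{3-3\gamma}$, then $\alpha*\beta_1*\beta_2*\beta_3$ is good.*

*(B) If $MN_1N_2N_3N_4\asymp x$ and $N_1^3N_2N_3N_4\gg x^{3-3\gamma}$, then $\alpha*\beta_1*\cdots*\beta_4$ is good.*

The limiting condition is $3\gamma+7\omega<\frac32$. The Type III estimate of [P1] needs $9\gamma+14\omega<4$, which fails in case (I) for $\omega$ near $3/95$.

### A mean value estimate

Let $c$ be squarefree and $\eta$ a character modulo $c$. Let
$$U=\alpha*\big(\eta\cdot(\beta_1*\beta_2*\beta_3)\big),$$
where the $\beta_i$ are smooth, and $\alpha$ is at scale $\Gamma$ and supported on integers coprime to $c$. Let $P$ be the scale of $U$. For $\chi$ modulo $nc$ put
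$$U_g(\chi,t)=\sum_uU(gu)\chi(u)u^{it}.$$
Call $(\chi,t)$ *polar* if $\chi\eta$ is principal and $|t|\le T_0$, where $T_0=x^{O(\delta)}$ is sufficiently large.

**Lemma 8.** *For $N,T,g\ge1$, with polar pairs omitted,*
$$\sum_{n\sim N}\frac1{\varphi(nc)}\sum_{\chi\,(nc)}\frac1T\int_{-T}^T|U_g(\chi,t)|^2dt\lessapprox\frac Pg\big(N+\Gamma(NcT)^{1/2}\big),\tag{7}$$
$$\sum_{n\sim N}\frac1{\varphi(nc)}\sum_{\chi\,(nc)}|U_1(\chi,0)|^2\lessapprox P\big(N+\Gamma(P/N)^{1/2}\big).\tag{8}$$
*If $\chi\eta$ is nonprincipal with conductor dividing $c$, and $|t|\lessapprox1$, then*
$$U_g(\chi,t)\lessapprox\Gamma c^{3/2}.\tag{9}$$

*Proof.* By twisting $\alpha$ and $\chi$ we may assume that $\eta$ is principal. We may also assume $(g,c)=1$. Let $\chi^*$ be the primitive character inducing $\chi$. Write its conductor as $fc_1$, where $c_1$ is the gcd of the conductor and $c$. Then $n=fk$ for an integer $k$, and $\chi(u)=\chi^*(u)1_{(u,kc)=1}$. Fix $c_1$ and $k$, so that $f\asymp F=N/k$.

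In a factorization $gu=m\ell_1\ell_2\ell_3$, fix $g_0=(g,m)$, then $g_1=(g/g_0,\ell_1)$, and so on. Remove the resulting coprimality conditions on the $\ell_i$ by Möbius inversion. This bounds $|U_g|$ by a sum of $x^{o(1)}$ products. Each product has one arbitrary factor of length $O(\Gamma)$ and three factors
$$B=\sum_\ell W(\ell/L)\chi^*(\ell)\ell^{it}.$$
The total length is $O(P/g)$, and the coefficients do not depend on $f,\chi^*,t$. The Pólya–Vinogradov inequality now gives (9).

Put $C=FcT$, and suppose $L>C^{1/2}$. Express $B$ by Mellin inversion, shift the contour to the left, and apply the functional equation. A pole occurs only for $\chi^*=1$, and its residue is negligible when $|t|>T_0$. Terms of the dual series beyond $L'=x^{O(\delta)}C^{1/2}$ are negligible. Moving the other terms back to the critical line and conjugating gives
$$|B|\ll L^{1/2}\int|\widetilde W(\tfrac12+iy)|\,\Big|\sum_{h\le L'}\chi^*(h)h^{-1/2+it-iy}\Big|dy+x^{-100}.$$
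Here $\int|\widetilde W(\frac12+iy)|dy\lessapprox1$.

So each product may be replaced by a Dirichlet polynomial of length $\lessapprox\Gamma C^{3/2}$ whose coefficients have square sum $\lessapprox P/g$. We may also leave the product unchanged. By (T3), the contribution of our $c_1,k$ to (7) is
$$\lessapprox\frac1{kC}\cdot\frac Pg\big(FC+\min(P,\Gamma C^{3/2})\big).$$
Summing over $c_1$ and $k$ proves (7). For (8), argue in the same way with $t=0$, $T=1$, and use $\min(P/C,\Gamma C^{1/2})\le N+\Gamma(P/N)^{1/2}$. ∎

### A variance estimate

For a sequence $X$ write $X(\chi)=\sum X(n)\chi(n)$. Let $X,Y$ be sequences whose scales have product $P$. Consider two situations.

- **$j=3$, $\sigma=2$.** Here $Y$ is a convolution of three smooth sequences, and $\Gamma$ is the scale of $X$.
- **$j=1$, $\sigma=5/2$.** Here $X$ is the convolution of a sequence $\alpha$ with three smooth sequences, and $\Gamma$ is the product of the scales of $\alpha$ and $Y$.

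**Lemma 9.** *Let $c>1$ be squarefree, with $(a,c)=1$ and $c^2\le D$. In either situation*
$$\sum_{\substack{d\sim D\\(d,c)=1}}\frac1{\varphi(d)}\sum_{\chi\,(d)}\Big|\sum_{\psi\,(c)}^*\bar\psi(a)\mathfrak g(\psi)^j\psi(d)^jX(\chi\psi)Y(\overline{\chi\psi})\Big|^2\lessapprox P\big(cD+c^\sigma Z\big),$$
*where $Z=P/D+\Gamma(Pc/D)^{1/2}$.*

*Proof.* Restrict $X,Y$ to integers coprime to $c$, and insert $\Psi(d/D)$. Open the square, calling the two characters $\psi\kappa$ and $\psi$. For fixed $\kappa$ put
$$\xi=\kappa^j,\qquad U=(\kappa X)*\bar Y,\qquad V=X*(\kappa\bar Y).$$
The product of the four character sums is $U(\chi\psi)\overline{V(\chi\psi)}$. Lemma 8 applies to $U$ and $V$. Their characters $(\eta_U,\eta_V)$ are $(1,\kappa)$ if $j=3$, and $(\kappa,1)$ if $j=1$.

There are $x^{o(1)}$ characters with $\kappa^6=1$. Since $\psi$ and $\psi\kappa$ are primitive, Cauchy's inequality and (8) bound their contribution by $\lessapprox cP(D+\Gamma(P/D)^{1/2})$. This is acceptable, so assume $\kappa^6\ne1$.

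Summing over $\chi$, the contribution of $\kappa$ is
$$\bar\kappa(a)\sum_d\Psi\Big(\frac dD\Big)\xi(d)\sum_{\substack{u\equiv v\,(d)\\(u,d)=1}}U(u)\overline{V(v)}\,\mathcal R(u\bar v).$$
Here $\mathcal R(y)=\sum_\psi\mathfrak g(\psi\kappa)^j\overline{\mathfrak g(\psi)}^{\,j}\psi(y)$, summed over $\psi$ with $\psi$ and $\psi\kappa$ primitive. By Pólya–Vinogradov in $d$, the terms $u=v$ contribute $\lessapprox c^{3/2}P$. Their sum over $\kappa$ is $\lessapprox cDP$.

*Switching divisors.* For $u\ne v$, detect $(u,d)=1$ by a Möbius variable $g_1$. Write $u-v=d\lambda$, and put $g_2=(u/g_1,\lambda)$, $\lambda=g_2n$ and $g=g_1g_2$. Replacing $u,v$ by $gu,gv$, we obtain
$$\sum_{g_1,g_2}\mu(g_1)\xi(g_1)\sum_{n\ne0}\sum_{(uv,nc)=1}U(gu)\overline{V(gv)}\,\Psi\Big(\frac{gu-gv}{g_2nD}\Big)\Xi_n(u,v),\tag{10}$$
where
$$\Xi_n(u,v)=1_{n\mid u-v}\,\xi\Big(\frac{u-v}n\Big)\mathcal R(u\bar v).$$
For units $s$ modulo $|n|c$ we have $\Xi_n(su,sv)=\xi(s)\Xi_n(u,v)$. Hence
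$$\Xi_n(u,v)=\frac1{\varphi(|n|c)}\sum_{\chi\,(|n|c)}S(\chi)\chi(u)\overline{\chi\bar\xi(v)},\qquad S(\chi)=\sum_{d\,(c)}\xi(d)\mathcal R(1+nd)\bar\chi(1+nd).$$

*The local sums.* Up to a factor of modulus one, $S(\chi)$ is the product over $p\mid c$ of
$$S_p=\sum_{\psi\ne1,\bar\kappa}\mathfrak g(\psi\kappa)^j\overline{\mathfrak g(\psi)}^{\,j}\sum_{d\,(p)}\xi(d)(\psi\bar\chi)(1+nd).$$
In this formula and the next three paragraphs, characters stand for their $p$-components. Trivially $|S_p|\le p^2$.

Suppose $\xi\ne1$. The inner sum is a Jacobi sum if $p\nmid n$. If $p\mid n$ it is a Gauss sum, because $d\mapsto\chi(1+nd)$ is then an additive character. In either case it is at most $p^{1/2}$ in modulus, so $|S_p|\le p^{3/2}$.

For $j=3$ we gain a further $p^{1/2}$. If $p\mid n$, the inner sum is independent of $\psi$, and we apply (T2) to $\{\kappa,\kappa,\kappa\}$ and $\{1,1,1\}$.

If $p\nmid n$, then for all but two $\psi$ the inner sum equals
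$$p^{1/2}\bar\xi(-n)\,\mathfrak g(\xi)\mathfrak g(\psi\bar\chi)\overline{\mathfrak g(\psi\bar\chi\xi)}.$$
We apply (T2) to $\{\kappa,\kappa,\kappa,\bar\chi\}$ and $\{1,1,1,\bar\chi\xi\}$. These multisets differ because $\kappa\ne1$.

Thus in both situations
$$|S(\chi)|\le x^{o(1)}c^{\sigma-1}c_0(\kappa),$$
where $c_0(\kappa)$ is the product of the primes $p\mid c$ at which $\kappa^j$ is trivial. Also $\sum_\kappa c_0(\kappa)\le\prod_{p\mid c}4p\lessapprox c$.

*Separating variables.* Fix $g_1,g_2$ and a range $|n|\sim N$. The terms of (10) vanish unless $T:=P/(g_2ND)\gg1$. Insert $\Psi(gu/P)\Psi(gv/P)$, and take Fourier transforms in $\log(u/v)$ and $\log v$. The smooth weight becomes
$$\iint\Phi_n(t,y)(u/v)^{it}v^{iy}\,dt\,dy,\qquad\Phi_n(t,y)\ll_AT^{-1}(1+|t|/T)^{-A}(1+|y|)^{-A}.$$
So it remains to bound, for $|y|\le x^\delta$,
$$\sum_{n\sim N}\frac1{\varphi(nc)}\sum_{\chi\,(nc)}\frac1T\int_{|t|\le x^\delta T}\big|U_g(\chi,t)V_g(\chi\bar\xi,t-y)\big|\,dt.$$
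Where neither factor is polar, Cauchy's inequality and (7) give $\lessapprox PZ/g$, since $NT\le P/D$.

In both situations $\chi\eta_U$ and $\chi\bar\xi\eta_V$ have quotient $\kappa^2\ne1$. So if one factor is polar, (9) applies to the other. We bound the polar factor trivially by $\lessapprox P/g$. At most two $\chi$ occur for each $n$, so these terms contribute $\lessapprox(P/g)\Gamma c^{1/2}\ll PZ/g$.

The sums over $g_1,g_2,N$ cost logarithms. Hence (10) is $\lessapprox c^{\sigma-1}c_0(\kappa)PZ$. Summing over $\kappa$ completes the proof. ∎

### Proof of Proposition 7

Write $q=dc$ with $c\sim C\approx x^{2\omega+\varepsilon}$ and $d\sim D$. Put $Q=DC$. Since $q>x^{1/3}$, we have $c^2\le D$. For a primitive character $\phi$ modulo $q$,
$$\sum_nW(n/N)\phi(n)=\mathfrak g(\phi)\frac N{\sqrt q}\sum_{\ell\ne0}\bar\phi(\ell)\widehat W(\ell N/q).\tag{11}$$
Apply this to $\beta_1,\dots,\beta_j$, where $j=3$ in (A) and $j=1$ in (B).

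Truncate at $|\ell_i|\lessapprox Q/N_i$, separate $q$ by (5), and make smooth dyadic partitions. The dual sequences are smooth, and the signs of the $\ell_i$ only replace $a$ by $\pm a$. Let $Y$ be the convolution of the dual sequences, and $X$ that of the untouched sequences.

We are now in the setting of Lemma 9, with $P\lessapprox P_0$ and $\Gamma\lessapprox\Gamma_0$, where
$$P_0=\frac{xQ^j}{(N_1\cdots N_j)^2},\qquad\Gamma_0=\begin{cases}M&\text{in (A)},\\MQ/N_1&\text{in (B)}.\end{cases}$$
The factors $N_i/\sqrt Q$ have product $(x/P_0)^{1/2}$.

Write $\phi=\chi\psi$, so that $\mathfrak g(\phi)=\chi(c)\psi(d)\mathfrak g(\chi)\mathfrak g(\psi)$. For each $c$, apply Cauchy's inequality in $d,\chi$ and then Lemma 9. Since $\sum_{c\sim C}1/\varphi(c)\ll1$, we obtain
$$\Big(\sum_q|\Delta^*(f;q)|\Big)^2\lessapprox x\Big(\frac{Q^2}C+C^\sigma P_0+C^\sigma\Gamma_0(P_0Q)^{1/2}\Big),$$
where $f$ is the convolution in question.

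The first term in the bracket is $\lessapprox x^{1-\varepsilon}$. In (B) the hypotheses imply $N_1^2\gg x^{2-3\gamma}$. Up to $O(\varepsilon)$, the exponents of $x$ in the other two terms are therefore at most:

| | $C^\sigma P_0$ | $C^\sigma\Gamma_0(P_0Q)^{1/2}$ |
|---|---|---|
| (A) | $3\gamma+7\omega-\frac12$ | $3\gamma+6\omega-\frac12$ |
| (B) | $3\gamma+6\omega-\frac12$ | $3\gamma+7\omega-\frac12$ |

All are less than $1$ by (2). ∎

## 7. Proof of Theorem 2

For $x<n\le2x$ define
$$\rho(n)=1_{\mathbb P}(n)-\tfrac15\#\{(p_1,\dots,p_5):n=p_1\cdots p_5,\ p_ip_{i'}<x^\gamma\text{ for all }i\ne i'\}.$$
In case (II) there are no such tuples, so $\rho=1_{\mathbb P}$. In case (I) every $p_i$ exceeds $x^{1-2\gamma}>z:=x^{1/7}$.

The support of $\rho$ is coprime to every $q\in\mathcal Q$. Hence
$$\Delta(\rho;q,a)=\sum_{1<q'\mid q}\frac{\Delta^*(\rho;q')}{\varphi(q/q')},\qquad\Delta^*(\rho;q)=\sum_{q'\mid q}\frac{\mu(q/q')}{\varphi(q/q')}\Delta(\rho;q',a)\quad(q>1).$$
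It therefore suffices to bound $\sum_{q>1}|\Delta^*(\rho;q)|$. The range $q\le x^{1/3}$ follows from the Bombieri–Vinogradov theorem and its bilinear form [FI, §4.1], after subdividing the five primes as below. We treat $q>x^{1/3}$.

**Linnik's identity.** Apply the expansion $\log\zeta=\sum_j(-1)^{j-1}(\zeta-1)^j/j$ to integers coprime to $P(z)$. Detect the coprimality of each factor by Möbius inversion. Unless $n$ is a proper power of a prime $p\ge z$, this gives
$$\rho(n)=\sum_{j\le7}\frac{(-1)^{j-1}}j\sum_{\substack{n=d_1l_1\cdots d_jl_j\\d_i\mid P(z),\ d_il_i\ge z}}\mu(d_1)\cdots\mu(d_j).$$
For $j=5$ we add the condition that $d_il_id_{i'}l_{i'}\ge x^\gamma$ for some $i\ne i'$. This omits exactly the five-prime terms in the definition of $\rho$, because an integer in $[z,x^\gamma/z)$ coprime to $P(z)$ is prime.

A reduced class modulo $q$ contains $\ll x^{o(1)}(1+x^{1/2}/q)$ of the exceptional prime powers, so they are negligible.

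**Subdivision.** Partition all variables smoothly into intervals of relative length $\Theta=(\log x)^{-B}$, with $B$ large. Consider the boxes meeting the boundary of one of the size conditions. Together they contribute $O(\tau(n)^{O(1)})$, and only for $n$ having a divisor within a factor $1+O(\Theta)$ of $z$, $x^\gamma$, $x$ or $2x$. Since $\theta<1-\gamma$, Shiu's bound [Sp] shows that their total in a reduced class modulo $q\le x^\theta$ is
$$\ll\Theta x(\log x)^{O(1)}/\varphi(q).$$
The exponent is independent of $B$, so this is acceptable.

Each of the $x^{o(1)}$ remaining boxes gives a convolution in which the $l_i$ are smooth. Choose a point $(D_i,L_i)$ of the box, and put $D=\prod D_i$ and $L_I=\prod_{i\in I}L_i$. Call $I\subset\{1,\dots,j\}$ *small* if $DL_I<x^\gamma$, and *large* if its complement is small. A large set has $L_I>x^{1-\gamma}$, so two large sets must intersect.

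*Suppose some $I$ is neither small nor large.* If $L_I\ge x^\gamma$, Proposition 3 applies directly. Otherwise adjoin $d_1,d_2,\dots$ to the variables $l_i$, $i\in I$, until the product of the scales reaches $x^\gamma$.

Split the last variable adjoined as $d'd''$. Here $d'$ is the shortest initial product of its primes, in increasing order, that brings this product up to $x^\gamma/2$. The resulting factor has size $\gg x^\gamma$ and $\ll x^\gamma z\le x^{1-\gamma}$. Localize $d',d''$ dyadically. Fourier and Mellin inversion separate the ordering condition on their primes and the weight on $d'd''$, at a cost $x^{o(1)}$. Proposition 3 then applies.

*Suppose every set is small or large.* Every triple is large, since $z^3>x^\gamma$. Thus $j\le5$. If $j=5$, every pair is small, which we have excluded. If a singleton is large, then (11) and $\theta<1-\gamma$ show that the box is negligible.

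Otherwise $j$ is $3$ or $4$, and there are exactly three large pairs. They intersect pairwise, so they form a triangle or a star. Multiplying their three inequalities gives the hypothesis of Proposition 7(A) or 7(B), respectively. This proves both distribution statements.

**The density in case (I).** By the prime number theorem,
$$1-\varrho=24\int\frac{dt_1\cdots dt_4}{t_1\cdots t_5},$$
taken over $t_1\ge\dots\ge t_5$ with $\sum t_i=1$ and $t_1+t_2\le\frac25+\frac1{38}$.

The substitution $y_i=t_i-t_{i+1}$ has determinant $5$. It turns the region into the simplex $y_i\ge0$, $3y_1+6y_2+4y_3+2y_4\le\frac5{38}$. So the region has volume $125/(24\cdot144\cdot38^4)$.

Its vertices are $t_i=\frac15+\frac{w_i}{38}$, where $w$ is zero or one of
$$\tfrac13(4,-1,-1,-1,-1),\quad\tfrac16(3,3,-2,-2,-2),\quad\tfrac14(2,2,2,-3,-3),\quad\tfrac12(1,1,1,1,-4).$$
The smallest value of $\prod(5t_i)$ at a vertex is $(81/76)^4(14/19)>0.95$. The integrand is convex, so
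$$1-\varrho<\frac{125\cdot5^5}{144\cdot38^4\cdot0.95}<0.00137.\qquad∎$$

## 8. Proof of Theorem 1

Since $380/(101\cdot0.99863)<3.76754$, we can fix $\theta<101/190$ with $2/(\varrho\theta)<3.76755$. Take $\delta<1/7$ as in Theorem 2(i).

Write $\mathcal H=\{h_1,\dots,h_k\}$, and put
$$W=\prod_{p\le\log\log\log x}p,\qquad X=\frac xW\Big(\frac{\varphi(W)}W\log x\Big)^{-k}.$$
Fix a class $n_0$ modulo $W$ with $(Q_{\mathcal H}(n_0),W)=1$. The sums below run over $n\in(x,2x]$ in this class, and the estimates are uniform in $n_0$.

We use the weights of [P2]:
$$\nu(n)=\Big(\sum_s\prod_{i\le k}\sum_{d\mid n-h_i}\mu(d)F_{s,i}\Big(\frac{\log d}{\log x}\Big)\Big)^2.$$
The finitely many smooth functions $F_{s,i}$ are supported in $[0,t_{s,i}]$, with $t_{s,i}<\delta$ and $\sum_it_{s,i}<\theta/2$. Put
$$F=\sum_s\prod_iF'_{s,i}(t_i),\qquad I=\int F^2,\qquad J_i=\int\Big(\int F\,dt_i\Big)^2.$$
We use three known facts.

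1. $\sum\nu(n)=(I+o(1))X$, by [P2, Theorem 3.6].
2. The $n$ with $(Q_{\mathcal H}(n),P(x^{1/b}))>1$ contribute $O(X/b)$ to this sum, with a constant independent of $b$, by [P2, Proposition 4.2].
3. For $k$ large in terms of $\delta$, the functions can be chosen so that $\sum_iJ_i/I>\frac\theta2(\log k-2\log\log k-3)$.

For the third fact, Maynard's function [M, proof of Proposition 4.3(3)] has ratio greater than $\log k-2\log\log k-2$ on the unit simplex and is supported where every $t_i\le(\log k)^{-2}$. One rescales it and approximates it as in [P2, §5].

We also have
$$\sum\nu(n)\rho(n-h_i)=(\varrho J_i+o(1))X.\tag{12}$$
To see this, expand $\nu$. The divisors of $n-h_i$ that occur must equal $1$. The main term is therefore $\varrho$ times the main term for the primes, which is evaluated in [P2, Theorem 3.5].

Apart from negligible endpoint terms, the error in (12) is
$$\ll\sum_{q\le x^\theta,\ q\mid P(x^\delta)}\tau(q)^{O(1)}\sum_{a\in\mathcal A_q}|\Delta(\rho;q,a)|.$$
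Here $\mathcal A_q=\prod_{p\mid q}\mathcal A_p$, and each $\mathcal A_p$ is a nonempty set of at most $k$ reduced classes. Average Theorem 2(i) over the integers $a$ lying in $\mathcal A_p$ for every $p<x^\delta$. Then remove the divisor weights by Cauchy's inequality and the bound $\Delta(\rho;q,a)\ll x/\varphi(q)$. This gives (12).

Now let $k\ge Ce^{3.76757m}$ with $C$ large. Then $\varrho\sum J_i>mI$, so
$$\sum\nu(n)\Big(\sum_i\rho(n-h_i)-m\Big)\gg X.$$
Since $\rho\le1_{\mathbb P}$, the integers $n$ for which at least $m+1$ of the $n-h_i$ are prime have total weight $\gg X$. By the second fact, this remains true under the condition $(Q_{\mathcal H}(n),P(x^{1/b}))=1$, provided $b$ is large. Under that condition $\nu(n)\ll1$, so there are $\gg X$ such integers.

There are $\asymp W(\varphi(W)/W)^k$ choices of $n_0$. Summing over them gives $\gg x(\log x)^{-k}$ integers, which proves the lower bound in (1). The upper bound follows from an upper-bound sieve of dimension $k$.

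Finally, the first $k$ primes exceeding $k$ form an admissible set of diameter $O(k\log k)$. Hence $H_m\ll me^{3.76757m}\ll e^{3.7676m}$. ∎
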